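\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\GH}{GH}
\DeclareMathOperator{\GC}{GC}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}

\title{The Approximation Threshold of Group-Harmonic Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Group-harmonic maximization asks for $k$ vertices of a graph that maximize the sum of the reciprocal distances to all other vertices. Angriman et al.\ proved that the greedy algorithm has approximation factor $\lambda(1-2/e)$ in directed and $\lambda(1-1/e)/2$ in undirected graphs, where $\lambda$ is the shortest edge length divided by the longest. They also proved that no factor above $1-1/e$ is possible unless $P=NP$, and asked whether this gap can be closed.

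We close it. For every $\eps>0$ we give a deterministic polynomial-time $(1-1/e-\eps)$-approximation algorithm. It applies to directed and undirected graphs, to arbitrary positive edge lengths, and to every group size $k$.

Two shorter results complement this one. For undirected graphs we improve the hardness bound from $1-1/(4e)$ to $1-1/(2e)$. For group-closeness maximization in unweighted directed graphs we show that the exponent $1/2$ in the known hardness result is optimal.
\end{abstract}

\section{Introduction}

A group of vertices is central in a network if its members together are close to the remaining vertices~\cite{EB}. Two common ways to quantify this are group-closeness centrality, which inverts the sum of the distances, and group-harmonic centrality, which sums the inverted distances. The second remains meaningful when some vertices are unreachable~\cite{BV}.

Maximizing group-harmonic centrality resembles maximum coverage, with one difference: a vertex that joins the group loses its own contribution. The objective is therefore submodular but not monotone, and the usual argument for the factor $1-1/e$ fails. The loss can be a constant fraction of the optimum, for instance when $k$ is large or when a few short edges carry most of the value. We show that it nevertheless has no effect on the approximation threshold.

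\subsection{Related Work.}
The closest work is that of Angriman, Becker, D'Angelo, Gilbert, van der Grinten and Meyerhenke~\cite{ABDGGM}, who introduced the problem. Their bounds are listed in Table~\ref{tbl}. They left two questions: to close the gap for group-harmonic maximization, and to match their hardness result for directed group-closeness maximization.

The other guarantees known to us come from general non-monotone submodular maximization. For the constraint $|S|=k$, which is the one considered here, Buchbinder et al.~\cite{BFNS} obtain the factor $0.356$. For $|S|\le k$, the factor $0.401$ of Buchbinder and Feldman~\cite{BF} was recently raised to $0.4633$ by Aggarwal and Du~\cite{AD}, and algorithms in the value-oracle model cannot exceed $8/17<0.471$~\cite{FK}. The conflict between serving and being served also occurs in the spanning star forest problem~\cite{Star}, which has no budget. Later work on group-closeness maximization~\cite{STW} concerns undirected graphs. There the problem is a special case of metric $k$-median, for which a $(1+2/e+\eps)$-approximation has recently been announced~\cite{OAI}.

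We use several known ideas. Our linear program relaxes the integer program in~\cite{ABDGGM}, and decomposing its solutions into stars is standard in facility location~\cite{JMMSV}. Discounting gains by $1-e^{-\tau}$ while paying costs in full comes from the maximization of a submodular function plus a linear one~\cite{SVW,Feldman}. The expression $R-\theta-\theta\ln(R/\theta)$, which is one piece of our function $\psi$, appears in the guarantee of Jin et al.~\cite{Jin}. Gupta, Lee and Li~\cite{GLL} use a potential that depends on the elements currently assigned to each set. Our rounding is made deterministic by the method of pessimistic estimators~\cite{Raghavan}.

\subsection{Outline and Contribution.}
Section~\ref{sec:GH} contains the main result, a $(1-1/e-\eps)$-approximation for group-harmonic maximization (Theorem~\ref{thm:main}). By the hardness result of~\cite{ABDGGM}, the constant is optimal. The algorithm rounds a fractional packing of stars. When the center of a star is already served by the group, the star can either be opened, which forfeits that service, or be passed, in which case its leaves are served through the center. The main new step is a pair of inequalities, Lemmas~\ref{lem:center} and~\ref{lem:leaves}. Together they show that a star suffers from this conflict only if it has a heavy leaf, and that a heavy leaf leaves enough slack in the coverage analysis to pay for it.

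Section~\ref{sec:GH} ends with an improved hardness bound for undirected graphs. Section~\ref{sec:GC} treats directed group-closeness maximization by a short reduction to asymmetric $k$-center. Two routine proofs are given in Appendix~\ref{app}.

\begin{table}[t]
\centering\small
\begin{tabular}{lcccc}
\toprule
&\multicolumn{2}{c}{Approximation}&\multicolumn{2}{c}{Hardness}\\
&Previous&This paper&Previous~\cite{ABDGGM}&This paper\\
\midrule
$\GH$, directed&$\lambda(1-\frac2e)$ \cite{ABDGGM}, $0.356$ \cite{BFNS}&$1-\frac1e-\eps$&$1-\frac1e$&\\[3pt]
$\GH$, undirected&$\frac\lambda2(1-\frac1e)$ \cite{ABDGGM}, $0.356$ \cite{BFNS}&$1-\frac1e-\eps$&$1-\frac1{4e}$&$1-\frac1{2e}$\\[3pt]
$\GC$, directed&&$\Omega\big(\sqrt{\lambda/n}/\log^*n\big)$&$4n^{-1/2+\eps}$&\\
\bottomrule
\end{tabular}
\caption{Approximation factors on graphs with $n$ vertices. The hardness bounds assume $P\neq NP$ and hold for unweighted graphs.}
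\label{tbl}
\end{table}

\section{Preliminaries}

Let $G=(V,E,\ell)$ be a directed or undirected graph with $n$ vertices, at least one edge, and positive integer edge lengths. We write $\lambda=\ell_{\min}/\ell_{\max}$ for the ratio of the extreme lengths, $d(u,x)$ for the distance from $u$ to $x$, and $d(S,x)=\min_{u\in S}d(u,x)$. We use the conventions $1/\infty=0$, $1/0=\infty$ and $t^+=\max\{t,0\}$. For a vector $z$ indexed by vertices, $z(X)=\sum_{x\in X}z_x$.

\paragraph{Group Centralities.}
For $u\ne x$ let $w(u,x)=1/d(u,x)$, and for $x\notin S$ let $w(S,x)=1/d(S,x)$. We call these numbers \emph{weights}. The group-harmonic and group-closeness centralities of $S$ are
\[
\GH(S)=\sum_{x\notin S}w(S,x),\qquad \GC(S)=\frac{n}{\sum_{x\notin S}d(S,x)}.
\]

\paragraph{Computational Problems.}
Given $G$ and $1\le k<n$, group-harmonic maximization and group-closeness maximization ask for a set of exactly $k$ vertices that maximizes $\GH$ and $\GC$, respectively. We write $\OPT>0$ for the optimum of the first problem, and we put $m=n-k$ and $\alpha=1-1/e$.

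\section{Group-Harmonic Maximization}\label{sec:GH}

\subsection{Mathematical Properties.}
It is enough to respect the number of chosen vertices and the number of served vertices approximately. The following lemma is proved in Appendix~\ref{app:trim}.

\begin{lemma}\label{lem:trim}
Let $S,T\subseteq V$ be disjoint, with $|S|\le(1+p_1)k$ and $|T|\le(1+p_2)m$ for some $p_1,p_2\ge0$. From $S$ and $T$ one can compute in polynomial time a set $S'$ with $|S'|=k$ and
\[
(1+p_1)(1+p_2)\GH(S')\ge\sum_{x\in T}w(S,x).
\]
\end{lemma}

Let $h(c,a)=ca/(c+a)$ for $c,a\ge0$, with $h(0,0)=0$. The triangle inequality gives
\begin{equation}\label{eq:triangle}
d(S,v)\le 1/c\quad\Longrightarrow\quad d(S,x)\le 1/h\big(c,w(v,x)\big)\quad\text{for all }x\ne v.
\end{equation}
For a \emph{price} $\theta>0$ and for $R\ge0$ define
\[
\psi_\theta(R)=\max_{0\le\tau\le1}\big\{(1-e^{-\tau})R-\theta\tau\big\}.
\]
The unique maximizer is $\tau_\theta(R)=\min\{1,(\ln(R/\theta))^+\}$, with $\tau_\theta(0)=0$. As a maximum of linear functions with a unique maximizer, $\psi$ is convex and differentiable in $(R,\theta)$. Its partial derivatives are $\psi'_\theta(R)=1-e^{-\tau_\theta(R)}$ in $R$ and $-\tau_\theta(R)$ in $\theta$. We have $\psi_\theta(0)=0$ and
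\begin{equation}\label{eq:psi}
\psi_\theta(R)\ge(\alpha R-\theta)^+,\qquad R\,\psi_\theta'(R)\le(R-\theta)^+.
\end{equation}
The second relation is an equality for $R\le e\theta$, and for $R>e\theta$ it reads $R-R/e\le R-\theta$.

The quantity $\psi_\theta(R)$ will estimate the future profit of a star whose unserved leaves have total weight $R$. If its center becomes served with weight $c$, opening the star costs $c$ more, but by~\eqref{eq:triangle} a leaf of weight $a$ can obtain $h(c,a)$ for free. The next lemma says that this exchange loses nothing unless some leaf is heavier than the price.

\begin{lemma}\label{lem:center}
Let $\theta>0$ and $c,a\ge0$, let $a_1,\dots,a_r\in[0,a]$ have sum $R$, and put $H=\sum_i h(c,a_i)$. Then
\[
H+\psi_{\theta+c}(R-H)\ \ge\ \psi_\theta(R)-\frac{(a-\theta)^+}{e}.
\]
\end{lemma}

\begin{proof}
The claim is clear if $c=0$ or $R=0$. Otherwise $cR/(c+a)\le H<R$. Define $u>0$ by $R-H=e^{-u}R$. Then $e^{-u}\le a/(c+a)$, that is, $c\le a(e^u-1)$. Let $\tau=\tau_\theta(R)$.

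If $u\ge\tau$, then $H\ge(1-e^{-\tau})R\ge\psi_\theta(R)$ and we are done. If $u<\tau$, we use $\tau-u$ in the definition of $\psi_{\theta+c}$ and obtain
\begin{align*}
H+\psi_{\theta+c}(R-H)
&\ge(1-e^{-u})R+(1-e^{u-\tau})e^{-u}R-(\theta+c)(\tau-u)\\
&=\psi_\theta(R)+\theta u-c(\tau-u)\\
&\ge\psi_\theta(R)+\theta u-a\,g(u),
\end{align*}
where $g(u)=(e^u-1)(1-u)\ge0$. The power series of $g$ is $u-\sum_{i\ge2}(i-1)u^i/i!$. Hence $g(u)\le u$, and also
\[
g(u)\le u-\frac{u^2}2-\frac{u^3}3\le\frac{5\sqrt5-7}{12}<0.35<\frac1e,
\]
since the cubic is maximized on $[0,1]$ where $u^2+u=1$. Therefore $a\,g(u)-\theta u\le(a-\theta)g(u)\le(a-\theta)^+/e$.
\end{proof}

A heavy leaf also creates slack in the second inequality of~\eqref{eq:psi}, and this slack covers the loss in Lemma~\ref{lem:center}.

\begin{lemma}\label{lem:leaves}
Let $\theta>0$, and let $a_1,\dots,a_r\ge0$ have sum $R$ and maximum $a$. Then
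\[
\sum_{i=1}^r\big(\psi_\theta(R)-\psi_\theta(R-a_i)\big)+\frac{(a-\theta)^+}{e}\ \le\ (R-\theta)^+.
\]
\end{lemma}

\begin{proof}
By scaling we may assume $\theta=1$, and we drop the subscript. Let $\tau=\tau(R)$ and $\beta=\psi'(R)=1-e^{-\tau}$. By convexity, the $i$th term of the sum is at most $\beta a_i$. If $a\le1$, the claim follows from~\eqref{eq:psi}.

Let $a>1$ and $R'=R-a$. We keep the term of one largest $a_i$ and bound the others by $\beta R'$ in total. Since $\psi(R)=\beta R-\tau$, it remains to show that
\[
\Gamma:=R-1-\beta R'-\psi(R)+\psi(R')=e^{-\tau}R-1+\tau-\beta R'+\psi(R')
\]
is at least $(a-1)/e$.

If $R\ge2$, then $\tau\ge\ln2$. Using $\tau-\ln2$ in the definition of $\psi(R')$ gives $\psi(R')\ge(1-2e^{-\tau})R'-\tau+\ln 2$. Thus $\Gamma\ge e^{-\tau}a-(1-\ln2)\ge(a-1)/e$, because $\tau\le1$ and $1-\ln2<1/e$.

If $1<R<2$, then $\tau=\ln R\ge(R-1)/2$ and $\beta=1-1/R<1/2$. Thus $\Gamma\ge\tau-\beta R'\ge(R-1)/2-(R-a)/2=(a-1)/2$.
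\end{proof}

\subsection{Approximation Algorithm.}
We can now state the main result.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is a deterministic algorithm that, given a weighted directed or undirected graph and an integer $1\le k<n$, returns a set $S$ with $|S|=k$ and
\[
\GH(S)\ge\Big(1-\frac1e-\eps\Big)\OPT.
\]
Its running time is $n^{O(\eps^{-7})}$ times a polynomial in the input size.
\end{theorem}

We prove the factor $\alpha-15\eps$ for rational $0<\eps\le1/30$, which suffices. Put
\[
\delta=\eps^3,\qquad \theta_0=\eps/k.
\]
If $\min\{k,m\}<28\eps^{-7}$, we try all groups of size $k$. From now on we assume $\min\{k,m\}\ge28\eps^{-7}$.

\paragraph{Fractional Stars.}
A \emph{star} $\sigma$ has a center $v_\sigma\in V$ and a set of leaves $L_\sigma\subseteq V\setminus\{v_\sigma\}$. It \emph{contains} its center and its leaves, and it is \emph{empty} if $L_\sigma=\emptyset$. A \emph{star system} is a finite list of stars with masses $y_\sigma>0$. For a vertex $x$, let
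\[
s_x=\sum_{\sigma:\,x\in L_\sigma}y_\sigma,\qquad
t_x=\sum_{\sigma:\,v_\sigma=x,\ L_\sigma\ne\emptyset}y_\sigma,\qquad
W_x=\sum_{\sigma:\,x\in L_\sigma}y_\sigma\,w(v_\sigma,x).
\]
The \emph{value} of the system is $W(V)$. Let $U=\{x:s_x>0\}$ and $\gamma_x=\min\{1,\,t_x+W_x/\theta_0\}$. We call the system \emph{fine} if the following hold.
\begin{itemize}
\item[(F1)] For every $x\in U$, the stars containing $x$ have total mass exactly $1$.
\item[(F2)] $t(V)\le k$, $s(V)\le m$, and $W(V)\le1$.
\item[(F3)] Every star satisfies $|L_\sigma|+1\le\delta m$ and $\gamma(L_\sigma)+2\le\delta k$.
\end{itemize}
Conditions (F1) and (F2) describe a fractional solution. Condition (F3) ensures that no single star has much influence on the size of the rounded solution. The next lemma is proved in Appendix~\ref{app:lp} by solving a linear program and cutting large stars into pieces.

\begin{lemma}\label{lem:lp}
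In time $n^{O(\eps^{-6})}$ times a polynomial in the input size, one can compute a list of pairs, each consisting of a number $Z>0$ and a star system that is fine for the weights $w/Z$. For at least one pair, $Z\ge\OPT$ and the system has value at least $1-2\eps$ for the weights $w/Z$.
\end{lemma}

The algorithm rounds every system on the list and returns the best group found. For the analysis, fix a pair with the last property and multiply all distances by $Z$. This preserves~\eqref{eq:triangle}, and we now have
\begin{equation}\label{eq:norm}
\OPT\le1,\qquad W(V)\ge1-2\eps,\qquad \gamma(V)\le k+k/\eps .
\end{equation}

\paragraph{The Rounding Procedure.}
We maintain a set $F$ of \emph{free} vertices, a set $S$ of opened centers, a set $T$ of credited vertices, a \emph{credit} $c_x\ge0$ for each vertex, and the number $j$ of openings. Initially $F=V$, the other sets are empty, and all numbers are zero. For a star $\sigma$ let $P_\sigma=L_\sigma\cap F$. A \emph{step on $\sigma$} takes one of two actions.
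\begin{itemize}
\item \emph{Open:} add $v_\sigma$ to $S$, increase $j$ by one, and set $c_x=w(v_\sigma,x)$ for all $x\in P_\sigma$.
\item \emph{Pass:} set $c_x=h(c_{v_\sigma},w(v_\sigma,x))$ for all $x\in P_\sigma$.
\end{itemize}
In both cases we then add $P_\sigma$ to $T$ and remove $P_\sigma\cup\{v_\sigma\}$ from $F$. Vertices outside $T$ have credit zero, and the credit of a vertex never changes after it has left $F$. In particular, opening a center does not erase its credit. We account for this in the \emph{balance}
\[
B=\sum_{x\in V}c_x-\sum_{\text{openings of stars }\sigma}c_{v_\sigma}.
\]
A center that is opened several times is charged each time, both in $B$ and in $j$.

By~\eqref{eq:triangle} and induction on the steps, $d(S,x)\le1/c_x$ holds for all $x$. The credit of each vertex of $S$ is subtracted at least once in $B$. Hence at all times
\begin{equation}\label{eq:balance}
B\le\sum_{x\in T\setminus S}w(S,x),\qquad |S|\le j.
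\end{equation}

To choose the steps, we define for each star
\[
H_\sigma=\sum_{x\in P_\sigma}h\big(c_{v_\sigma},w(v_\sigma,x)\big),\qquad
D_\sigma=\sum_{x\in P_\sigma}w(v_\sigma,x)-H_\sigma,\qquad
\Phi_\sigma(\theta)=H_\sigma+\psi_{\theta+c_{v_\sigma}}(D_\sigma).
\]
If each opening costs $\theta$, our estimate of the final value is
\[
\Lambda(\theta)=B+\theta(k-j)+\sum_\sigma y_\sigma\Phi_\sigma(\theta).
\]
Our estimate of the final size of $T$ is $Y=|T|+s(F)$, with initial value $Y_0=s(V)\le m$. The potential is
\begin{equation}\label{eq:Psi}
\Psi=\min_{\theta\ge\theta_0}\Big\{\Lambda(\theta)+\frac{\eps k^2}{2}\theta^2\Big\}
-\frac{(Y-Y_0)^2}{2\eps m^2}
+\frac{\eps^2}{2}\Big(\frac{j+\gamma(V\setminus F)}{k}+\frac{|T|+s(V\setminus F)}{m}\Big).
\end{equation}
The first term adjusts the price so that $j$ does not end far above $k$. The second does the same for $|T|$ and $m$. The third is a small allowance for the second-order errors of the first two.

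\begin{algorithm}[ht]
\caption{Rounding a fine star system}\label{alg}
\begin{algorithmic}[1]
\State $F\gets V$;\ \ $S,T\gets\emptyset$;\ \ $j\gets0$;\ \ $c_x\gets0$ for all $x$
\While{$F\cap U\ne\emptyset$}
\State consider both steps on every star that contains a free vertex
\State perform one that maximizes the resulting $\Psi$, up to an additive error $\eps/n$
\EndWhile
\State\Return the group obtained from $S$ and $T\setminus S$ by Lemma~\ref{lem:trim}
\end{algorithmic}
\end{algorithm}

Each iteration of Algorithm~\ref{alg} shrinks $F$, so there are at most $n$ iterations. The function $\Lambda$ is convex, with derivative $k-J(\theta)$, where
\[
J(\theta)=j+\sum_\sigma y_\sigma\,\tau_{\theta+c_{v_\sigma}}(D_\sigma)\in[0,n+k].
\]
Thus $\Psi$ can be evaluated to the required accuracy by bisection. A nonzero credit is the reciprocal of a sum of at most $n$ distances, so all credits have polynomial bit length.

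\paragraph{Analysis at a Fixed Price.}
Fix a state and a price $\theta>0$. The \emph{$\theta$-step} on $\sigma$ opens if $D_\sigma>\theta+c_{v_\sigma}$ and passes otherwise. We write $\Delta_\sigma$ for the change that this step causes in a quantity. If $\sigma$ contains no free vertex, its $\theta$-step changes nothing.

\begin{lemma}\label{lem:drift}
In every state and for every $\theta>0$, we have $\sum_\sigma y_\sigma\,\Delta_\sigma\Lambda(\theta)\ge0$.
\end{lemma}

\begin{proof}
The $\theta$-step on a star $\rho$ increases $B-\theta j$ by
\[
G_\rho=H_\rho+(D_\rho-\theta-c_{v_\rho})^+ .
\]
Exchanging the order of summation gives
\[
\sum_\sigma y_\sigma\Delta_\sigma\Lambda(\theta)=\sum_\rho y_\rho\Big(G_\rho+\sum_\sigma y_\sigma\Delta_\sigma\Phi_\rho(\theta)\Big).
\]
It therefore suffices to prove, for each $\rho$, that
\begin{equation}\label{eq:star}
-\sum_\sigma y_\sigma\Delta_\sigma\Phi_\rho(\theta)\le G_\rho.
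\end{equation}
If $P_\rho=\emptyset$, both sides vanish. Otherwise let $v=v_\rho$ and $a_x=w(v,x)$, and let $Q_\sigma$ be the set of vertices of $P_\rho$ contained in $\sigma$. The step on $\sigma$ removes exactly $Q_\sigma$ from $P_\rho$. By (F1),
\begin{equation}\label{eq:rate}
\sum_{\sigma:\,x\in Q_\sigma}y_\sigma=1\qquad\text{for every }x\in P_\rho.
\end{equation}

\emph{Case 1: $v$ is not free.} No step changes $c=c_v$. By convexity,
\[
-\Delta_\sigma\Phi_\rho(\theta)\le\sum_{x\in Q_\sigma}\Big(h(c,a_x)+\psi'_{\theta+c}(D_\rho)\big(a_x-h(c,a_x)\big)\Big).
\]
By~\eqref{eq:rate}, the left side of~\eqref{eq:star} is at most $H_\rho+D_\rho\psi'_{\theta+c}(D_\rho)$. This is at most $G_\rho$ by~\eqref{eq:psi}.

\emph{Case 2: $v$ is free.} Let $R=a(P_\rho)$ and $\bar a=\max_{x\in P_\rho}a_x$. Since $c_v=0$, we have $\Phi_\rho(\theta)=\psi_\theta(R)$ and $G_\rho=(R-\theta)^+$. If $v\notin L_\sigma$, the credit of $v$ stays zero, and the new value of $\Phi_\rho(\theta)$ is $\psi_\theta(R-a(Q_\sigma))$. If $v\in L_\sigma$, then $v$ receives some credit $c\ge0$. Whatever $c$ is, Lemma~\ref{lem:center}, applied to $P_\rho\setminus Q_\sigma$, shows that the new value is at least $\psi_\theta(R-a(Q_\sigma))-(\bar a-\theta)^+/e$. Moreover, convexity gives
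\[
\psi_\theta(R)-\psi_\theta(R-a(Q_\sigma))\le\sum_{x\in Q_\sigma}\big(\psi_\theta(R)-\psi_\theta(R-a_x)\big).
\]
The stars with $v\in L_\sigma$ have total mass $s_v\le1$. By~\eqref{eq:rate}, the left side of~\eqref{eq:star} is thus at most
\[
\sum_{x\in P_\rho}\big(\psi_\theta(R)-\psi_\theta(R-a_x)\big)+\frac{(\bar a-\theta)^+}{e},
\]
which is at most $G_\rho$ by Lemma~\ref{lem:leaves}.
\end{proof}

\paragraph{Analysis with the Cardinality Constraint.}
The price that attains the minimum in~\eqref{eq:Psi} changes from step to step. Condition (F3) makes the resulting error small.

\begin{lemma}\label{lem:step}
If $F\cap U\ne\emptyset$, then some step on a star containing a free vertex does not decrease $\Psi$.
\end{lemma}

\begin{proof}
Let $K=\eps k^2$ and $M(\vartheta)=\Lambda(\vartheta)+K\vartheta^2/2$. Let $\theta$ minimize $M$ on $[\theta_0,\infty)$, and consider the $\theta$-steps.

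A vertex $x\in F\cap U$ is a leaf of stars of total mass $s_x$, and a step on any of them contributes $1-s_x$ to the change of $Y$. It is the center of stars of total mass $1-s_x$, and a step on any of them contributes $-s_x$. Other vertices contribute nothing. Hence $\sum_\sigma y_\sigma\Delta_\sigma Y=0$. By Lemma~\ref{lem:drift}, and since stars without free vertices change nothing, there is a star $\sigma$ containing a free vertex such that
\begin{equation}\label{eq:good}
\Delta_\sigma\Lambda(\theta)-\frac{(Y-Y_0)\,\Delta_\sigma Y}{\eps m^2}\ge0.
\end{equation}
Fix this star, write $\Delta=\Delta_\sigma$, and abbreviate $\Delta J(\theta)$ by $\Delta J$.

Let $\widetilde M$ be the function $M$ after the step, so that $\widetilde M'(\theta)=M'(\theta)-\Delta J$. For all $\vartheta\ge\theta_0$, the choice of $\theta$ gives $M'(\theta)(\vartheta-\theta)\ge0$. As $\Lambda$ is convex in every state,
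\[
\widetilde M(\vartheta)\ge\widetilde M(\theta)-\Delta J\cdot(\vartheta-\theta)+\frac K2(\vartheta-\theta)^2
\ge M(\theta)+\Delta\Lambda(\theta)-\frac{(\Delta J)^2}{2K}.
\]
Together with~\eqref{eq:good}, this shows that the sum of the first two terms of~\eqref{eq:Psi} decreases by at most
\begin{equation}\label{eq:error}
\frac{(\Delta J)^2}{2\eps k^2}+\frac{(\Delta Y)^2}{2\eps m^2}.
\end{equation}

Let $N\subseteq L_\sigma\cup\{v_\sigma\}$ be the set of vertices that leave $F$. We bound the change of $\tau_\rho=\tau_{\theta+c_{v_\rho}}(D_\rho)\in[0,1]$ for each star $\rho$. If $\rho$ is empty, there is no change. If $v_\rho\in P_\sigma$, the change is at most $1$ in absolute value, and $v_\rho\in N\cap U$. Otherwise $c_{v_\rho}$ is unchanged. Since $D\mapsto\tau_{\theta+c}(D)$ is $1/\theta_0$-Lipschitz, we then have
\[
|\Delta\tau_\rho|\le\sum_{x\in N\cap L_\rho}\min\{1,\,w(v_\rho,x)/\theta_0\}.
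\]
Multiply these bounds by $y_\rho$ and charge them to the vertices of $N\cap U$ that they involve. The total charge to $x$ is at most $1$ by (F1), and it is at most $t_x+W_x/\theta_0$. So it is at most $\gamma_x$, and (F3) gives
\[
|\Delta J|\le\Delta j+\gamma(N)\le\delta k.
\]
Similarly, $|\Delta Y|\le\Delta|T|+s(N)$ and $|\Delta Y|\le|N|\le\delta m$. Since $\delta=\eps^3$, the quantity~\eqref{eq:error} is at most
\[
\frac{\eps^2}{2}\Big(\frac{\Delta j+\gamma(N)}{k}+\frac{\Delta|T|+s(N)}{m}\Big).
\]
This is exactly the increase of the third term of~\eqref{eq:Psi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the initial state, every nonempty star satisfies $\Phi_\sigma(\theta)\ge\alpha\sum_{x\in L_\sigma}w(v_\sigma,x)-\theta$ by~\eqref{eq:psi}, and these stars have total mass at most $k$. Hence $\Lambda(\theta)\ge\alpha W(V)$ for all $\theta>0$, and $\Psi\ge\alpha-2\eps$ by~\eqref{eq:norm}. By Lemma~\ref{lem:step}, each of the at most $n$ iterations loses at most $\eps/n$. In the final state, therefore,
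\begin{equation}\label{eq:lower}
\Psi\ge\alpha-3\eps.
\end{equation}

In that state no star has a free leaf, so $\Lambda(\theta)=B+\theta(k-j)$ and $Y=|T|$. Put $p_1=(j-k)^+/k$ and $p_2=(|T|-m)^+/m$. We bound the three terms of~\eqref{eq:Psi}.
\begin{itemize}
\item Take $\theta=\theta_0+p_1/(\eps k)$. If $j\le k$, the expression in braces is at most $B+\eps+\eps^3/2$. If $j>k$, it equals $B+\eps^3/2-p_1^2/(2\eps)$. In both cases the first term is at most $B+2\eps-p_1^2/(2\eps)$.
\item Since $Y_0\le m$, the second term is at most $-p_2^2/(2\eps)$.
\item By (F2) and~\eqref{eq:norm}, the third term is at most $\frac{\eps^2}2(4+1/\eps+p_1+p_2)\le2\eps+p_1+p_2$.
\end{itemize}
Let $S'$ be the returned group. By~\eqref{eq:balance}, Lemma~\ref{lem:trim} and $\GH(S')\le\OPT\le1$,
\[
B\le(1+p_1)(1+p_2)\GH(S')\le\GH(S')+p_1+p_2+\frac{p_1^2+p_2^2}{2}.
\]
Combining these bounds with~\eqref{eq:lower} yields
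\[
\GH(S')\ge\alpha-7\eps+\sum_{i=1}^2\Big(\Big(\frac1{2\eps}-\frac12\Big)p_i^2-2p_i\Big)\ge\alpha-15\eps,
\]
because each summand is at least $p_i^2/(4\eps)-2p_i\ge-4\eps$. As $\OPT\le1$, we conclude that $\GH(S')\ge(\alpha-15\eps)\OPT$. The running time is dominated by the exhaustive search for small $\min\{k,m\}$ and by Lemma~\ref{lem:lp}.
\end{proof}

\subsection{Hardness Results.}
Angriman et al.~\cite{ABDGGM} proved that, unless $P=NP$, no polynomial-time algorithm has a factor greater than $1-1/e$ on unweighted directed graphs. With Theorem~\ref{thm:main}, this shows that the approximation threshold is exactly $1-1/e$, with or without edge lengths. For undirected graphs, a direct reduction improves their bound of $1-1/(4e)$.

\begin{theorem}\label{thm:hard}
Unless $P=NP$, no polynomial-time algorithm approximates group-harmonic maximization on unweighted undirected graphs within a constant factor greater than $1-1/(2e)$.
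\end{theorem}

\begin{proof}
Feige~\cite{Feige} showed that, for every $\eta>0$, it is $NP$-hard to distinguish the following two cases, given a family $\mathcal C$ of subsets of a universe $\mathcal U$ and an integer $k\le|\mathcal C|$: some $k$ sets cover $\mathcal U$, or every $k$ sets cover at most $(\alpha+\eta)|\mathcal U|$ elements.

Create one vertex for each set and $r=\lceil|\mathcal C|/\eta\rceil$ copies of each element, and join each set to all copies of its elements. In the first case, $\OPT\ge r|\mathcal U|$. In the second case, consider any group of $k$ vertices. Copies are adjacent only to sets, so at most $(\alpha+\eta)r|\mathcal U|$ copies are adjacent to the group. Every other copy contributes at most $1/2$, and the set vertices contribute at most $|\mathcal C|\le\eta r|\mathcal U|$ in total. Hence $\OPT\le(1-\frac1{2e}+\frac32\eta)\,r|\mathcal U|$. Since $\eta$ is arbitrary, the theorem follows.
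\end{proof}

\section{Group-Closeness Maximization}\label{sec:GC}

For every $\eta<1/2$, it is $NP$-hard to approximate group-closeness maximization on unweighted directed graphs within $4n^{-\eta}$~\cite{ABDGGM}. We show that the exponent cannot be increased beyond $1/2$. We use the asymmetric $k$-center algorithm of Panigrahy and Vishwanathan~\cite{PV}. Given $n$ points with possibly asymmetric distances that obey the triangle inequality, it finds in polynomial time a set $S$ of at most $k$ points whose radius $\max_x d(S,x)$ is within a factor $\kappa=O(\log^*n)$ of the minimum.

\begin{theorem}\label{thm:closeness}
Group-closeness maximization on directed graphs has a polynomial-time approximation algorithm with factor $\Omega(\sqrt{\lambda/n}/\log^*n)$.
\end{theorem}

\begin{proof}
Let $O$ be an optimal group and $f=\sum_{x\notin O}d(O,x)$. We may assume $f<\infty$, since otherwise all groups have centrality zero. Let $r$ be the radius of $O$. On a shortest path from $O$ to a farthest vertex, the distances from $O$ are $0=r_0<r_1<\dots<r_p=r$, with increments at most $\ell_{\max}$. Hence
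\[
f\ge\sum_{i=1}^p r_i\ge\frac1{\ell_{\max}}\sum_{i=1}^p r_i(r_i-r_{i-1})\ge\frac{r^2}{2\ell_{\max}}.
\]
Replace infinite distances by a number larger than $\kappa n\ell_{\max}$, run the $k$-center algorithm, and extend its output to a set $S$ of size $k$. The radius of $S$ is at most $\kappa r$. Since $f\ge m\ell_{\min}$,
\[
\sum_{x\notin S}d(S,x)\le m\kappa\sqrt{2\ell_{\max}f}\le\kappa\sqrt{2m/\lambda}\cdot f.\qedhere
\]
\end{proof}

\section{Conclusions}

The approximation threshold of group-harmonic maximization is $1-1/e$, the same as for maximum coverage. Neither the edge lengths nor the non-monotonicity of the objective lowers it. For group-closeness maximization on unweighted directed graphs, the best possible factor is $n^{-1/2}$ up to an arbitrarily small change in the exponent.

We have not determined the threshold of group-harmonic maximization when the input is restricted to undirected graphs. By Theorems~\ref{thm:main} and~\ref{thm:hard}, it lies between $1-1/e\approx0.632$ and $1-1/(2e)\approx0.816$. Our algorithm also loses an additive $\eps$ in the factor, and its running time makes it unsuitable for practical use. It would be interesting to remove $\eps$, or to obtain the same guarantee with a fast combinatorial method.

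\appendix
\section{Omitted Proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:trim}.}\label{app:trim}
If $S=\emptyset$, any group will do. Otherwise let $T'$ consist of the $\min\{m,|T|\}$ vertices $x\in T$ with the largest $w(S,x)$. They carry at least a $1/(1+p_2)$ fraction of the total weight. Assign each vertex of $T'$ to a nearest vertex of $S$, and keep the $\min\{k,|S|\}$ vertices of $S$ with the largest assigned weight. This retains at least a $1/(1+p_1)$ fraction of what is left. Since $|V\setminus T'|\ge k$, the kept vertices can be extended to a set $S'\subseteq V\setminus T'$ of size exactly $k$. The extension does not increase the distance to any vertex of $T'$. \qed

\subsection{Proof of Lemma~\ref{lem:lp}.}\label{app:lp}

\paragraph{The Linear Program.}
Let $q=\lceil12\eps^{-6}\rceil\le m$. For each set $X$ of $q$ vertices and each number $b$ of the form $w(u,x)$, solve the following program in the variables $\bar y_u$ and $z_{ux}$ for $u\ne x$. Here $\bar W_x$ stands for $\sum_u w(u,x)z_{ux}$.
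\begin{align*}
\text{maximize }\ \sum_x\bar W_x\quad\text{subject to}\quad
&\sum_u\bar y_u=k,\qquad 0\le z_{ux}\le\bar y_u\quad(u\ne x),\\
&\bar y_x+\sum_u z_{ux}=1\quad(x\in V),\\
&\bar y_x=0\quad(x\in X),\qquad \bar W_x\le b\quad(x\notin X).
\end{align*}
Discard the choices for which the program is infeasible or has value zero. Otherwise let $Z$ be its value.

Fix an optimal group $O$. The \emph{correct} choice takes for $X$ the $q$ vertices outside $O$ with the largest $w(O,x)$, and for $b$ the smallest of these $q$ weights. For this choice, assigning each vertex outside $O$ to a nearest vertex of $O$ gives a feasible solution, so $Z\ge\OPT\ge qb$.

For each remaining choice, divide all weights by $Z$, so that $\bar W(V)=1$. For the correct choice we then have $\bar W_x\le1/q$ for all $x\notin X$.

\paragraph{Decomposing into Stars.}
For each $u$, consider the sets $\{x:z_{ux}\ge r\}$ as $r$ ranges over $(0,\bar y_u]$. Each distinct nonempty set becomes the leaf set of a star with center $u$, whose mass is the length of the corresponding interval of values of $r$. This gives at most $n^2$ stars, with $s_x=1-\bar y_x$, $t_x\le\bar y_x$ and $W_x=\bar W_x$. In particular $s(V)=m$.

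\paragraph{Cutting Large Stars.}
Define $g_x=\min\{1,\bar y_x+\bar W_x/\theta_0\}$, and let the \emph{load} of $x$ be $\mu_x=1/m+g_x/k$. Since $\min\{k,m\}\ge28\eps^{-7}$, we have $\mu_x\le\delta/4$. Moreover,
\[
\sum_\sigma y_\sigma\,\mu(L_\sigma)=\sum_x(1-\bar y_x)\mu_x\le1+\frac{k+k/\eps}{k}\le\frac3\eps.
\]
Partition each $L_\sigma$ greedily into pieces of load at most $\delta/2$, all but one of which have load more than $\delta/4$. Replace $\sigma$ by one star per piece, each with center $v_\sigma$ and mass $y_\sigma$. This leaves $s_x$ and $W_x$ unchanged and increases $t_x$ by some $\xi_x\ge0$. A star $\sigma$ gives rise to at most $4\mu(L_\sigma)/\delta$ additional stars, so
\[
\xi(V)\le\frac4\delta\cdot\frac3\eps=12\eps^{-4}.
\]
No star has its center in $X$, so $\xi_x=0$ for $x\in X$.

\paragraph{Restoring the Masses.}
Delete every vertex with $\xi_x>\eps$ from all leaf sets, and then divide all masses by $1+\eps$. Each vertex that is still a leaf now lies in stars of total mass at most $(1+\xi_x)/(1+\eps)\le1$. Add an empty star with center $x$ to make up any difference to $1$. This gives (F1).

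The quantities $s_x$ and $W_x$ have not increased, and $t(V)\le(k+12\eps^{-4})/(1+\eps)\le k$. This gives (F2).

Every star has $\mu(L_\sigma)\le\delta/2$, and every vertex has $\gamma_x\le g_x+\xi_x$. Therefore $|L_\sigma|\le\delta m/2$ and $\gamma(L_\sigma)\le\delta k/2+12\eps^{-4}$. Since $\delta\min\{k,m\}/2\ge14\eps^{-4}$, condition (F3) follows.

Finally, consider the correct choice of $X$ and $b$. At most $12\eps^{-5}\le\eps q$ vertices were deleted, and none of them lies in $X$. Each deletion thus reduces the value by at most $1/q$, and the final value is at least $(1-\eps)/(1+\eps)\ge1-2\eps$. There are $n^{O(\eps^{-6})}$ choices of $X$ and $b$, and each is processed in polynomial time. \qed

\end{document}
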